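\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pw}[1]{^{\langle #1\rangle}}

\title[$L^p$-propagator norm of Fokker-Planck equations]{The $L^p$-propagator norm and sharp $L^p$-decay estimates for Fokker-Planck equations with linear drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

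\begin{document}

\begin{abstract}
We determine the propagator norm of Fokker-Planck equations with linear drift, $\partial_tf=\mathrm{div}_x(D\nabla_xf+Cxf)$, on functions of mass zero in every weighted $L^p$-space. For $p=2$ and normalized equations, Arnold, Schmeiser and Signorello showed that it equals the propagator norm $h(t)$ of the drift ODE $\dot x=-Cx$. Our main result (Theorem \ref{main}) is that for all $1\le p\le\infty$ it equals $N_p(h(t))$, where $N_p$ is the norm of one explicit positive integral operator on the half-line, independent of the equation and of the dimension. For $1<p<\infty$ we deduce the upper bounds $h(t)^{4(p-1)/p^2}$ and $\|Z\|_p\|Z\|_{p'}\,h(t)$, where $Z$ is a standard normal variable. The first is sharp for short times and the second for large times. To our knowledge both are new even for the classical Ornstein-Uhlenbeck semigroup.\\
The key step is to show that odd functions decay the slowest among all functions of mean zero. It is proved by counting sign changes of an extremal function against its tilted reflections.
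\end{abstract}

\maketitle

\section{Introduction}

We consider the Fokker-Planck (FP) equation
\begin{equation}\label{FP}
\partial_tg=-\widetilde Lg:=\mathrm{div}_y(\widetilde D\nabla_yg+\widetilde Cyg),\qquad y\in\R^d,\ t>0,
\end{equation}
with constant real matrices. Our standing assumptions are:
\begin{itemize}
\item $\widetilde D$ is symmetric and positive semi-definite,
\item all eigenvalues of $\widetilde C$ have positive real part,
\item $\ker\widetilde D$ contains no non-trivial $\widetilde C^T$-invariant subspace.
\end{itemize}
Then \eqref{FP} has a unique steady state $g_\infty$ of mass one, which is a Gaussian \cite{AE}. Our aim is to find the exact speed at which $g(t)/g_\infty$ approaches $1$ in $L^p(g_\infty dy)$, for every $p$ and every $t$.

Sharp exponential rates in relative entropy were obtained in \cite{AE,Mon}, and the $L^2$-propagator norm of the kinetic FP-equation was computed in \cite{GM}. Arnold, Schmeiser and Signorello \cite{ASS} settled the case $p=2$ in general: the propagator norms of the FP-equation and of its drift ODE are equal. This was extended to time-dependent coefficients in \cite{ASi}. These proofs use the orthogonality of the Hermite subspaces, which is of no help for $p\ne2$.

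For $p\neq2$ the problem is already non-trivial for the symmetric equation on the line. Exponential $L^p$-decay of mean zero functions was studied by Cattiaux, Guillin and Roberto \cite{CGR} and, as the first case of the heat smoothing problem of Mendel and Naor \cite{MN}, by Heilman, Mossel and Oleszkiewicz \cite{HMO} and by Eskenazis and Ivanisvili \cite{EI}. A recent account is given in \cite{HI}. These works give the right order of magnitude in $p$, but not the optimal constants (see \S\ref{sec:known}).

Our main result, Theorem \ref{main}, identifies the $L^p$-propagator norm for all $1\le p\le\infty$. It is a universal function $N_p$ of the propagator norm of the drift ODE, and $N_2(\rho)=\rho$ gives back the theorem of \cite{ASS}. Theorem \ref{profile} describes $N_p$ and has three consequences. First, the two propagator norms are equal only for $p=2$. For other $p\in(1,\infty)$ their quotient increases in time from $1$ to an explicit constant. Second, we obtain the best multiplicative constant in the exponential $L^p$-decay estimate, in closed form for $d=2$. Third, we obtain the leading term of the short time decay.

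The paper is organized as follows. Section \ref{sec:main} contains the normalization of \eqref{FP} and the main theorems, and Section \ref{sec:appl} their applications. The proof is prepared in two steps. Section \ref{sec:red} reduces the problem to one dimension by known rearrangement results. Section \ref{sec:odd}, the core of the paper, reduces it further to odd functions. In Section \ref{sec:proof} we analyze odd functions and complete the proofs. Section \ref{sec:ext} treats time-dependent coefficients and convex potentials.

\section{Preliminaries and main result}\label{sec:main}

\subsection{Normalization and Mehler's formula}
Let $K$ be the covariance matrix of $g_\infty$. As shown in \cite[\S2.1]{ASS}, the substitution $x=K^{-1/2}y$ turns \eqref{FP} into
\begin{equation}\label{NFP}
\partial_tf=-Lf:=\mathrm{div}_x(C_S\nabla_xf+Cxf),\qquad C:=K^{-1/2}\widetilde CK^{1/2},
\end{equation}
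where $C_S:=\frac12(C+C^T)\ge0$. The steady state $f_\infty$ is the density of the standard Gaussian measure $\gamma_d$. We put
$$
\|f\|_{\cH^p}:=\|f/f_\infty\|_{L^p(\gamma_d)},\qquad
\cH_0^p:=\Big\{f\in\cH^p:\int f\,dx=0\Big\}.
$$
Since $\|g/g_\infty\|_{L^p(g_\infty dy)}=\|f\|_{\cH^p}$, all results below hold equally for \eqref{FP}. The propagator norm of the drift ODE $\dot x=-Cx$ is the spectral norm
$$h(t):=\|e^{-Ct}\|\in(0,1].$$
It is non-increasing and tends to $0$.

Let $Z$ denote a standard normal vector or variable. For a matrix $A$ with $\|A\|\le1$ we define
$$T_Au(x):=\E\,u\big(Ax+(I-AA^T)^{1/2}Z\big).$$
This Markov operator preserves $\gamma_d$, and $T_AT_B=T_{BA}$. The diffusion process of \eqref{NFP} satisfies $X_t=e^{-Ct}X_0+(I-e^{-Ct}e^{-C^Tt})^{1/2}Z$ in law. Conditioning $X_0$ on $X_t$ in the stationary process gives Mehler's formula
\begin{equation}\label{mehler}
\frac{f(t)}{f_\infty}=T_A\frac{f_0}{f_\infty},\qquad A=e^{-C^Tt}.
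\end{equation}

On the line we write $\gamma:=\gamma_1$, and $\|\cdot\|_p$, $\langle\cdot,\cdot\rangle$ refer to this measure. For $0<\rho<1$ and $s:=1-\rho^2$, the operator $T_\rho$ has the symmetric kernel
$$M_\rho(x,y)=s^{-1/2}\exp\Big(\frac{2\rho xy-\rho^2x^2-\rho^2y^2}{2s}\Big)$$
with respect to $\gamma$. We use $p':=p/(p-1)$, the signed power $z\pw a:=|z|^a\sgn z$, and $z_\pm:=\max(\pm z,0)$.

\subsection{The propagator norm in $L^p$}
\begin{definition}
For $1\le p\le\infty$ and $0<\rho\le1$, let $N_p(\rho)$ be the norm of $T_\rho$ on the \emph{odd} functions in $L^p(\gamma)$. For $\rho<1$ this is the norm in $L^p((0,\infty),\gamma)$ of the integral operator with the positive kernel
$$M^-_\rho(x,y):=M_\rho(x,y)-M_\rho(x,-y)=\frac2{\sqrt s}\,e^{-\rho^2(x^2+y^2)/2s}\sinh\frac{\rho xy}s .$$
\end{definition}

\begin{theorem}\label{main}
For all $1\le p\le\infty$ and all $t\ge0$,
\begin{equation}\label{maineq}
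\big\|e^{-Lt}\big\|_{\cB(\cH^p_0)}=N_p\big(\|e^{-Ct}\|\big).
\end{equation}
\end{theorem}

To describe $N_p$ for $1<p<\infty$ we need the constants
$$
\theta_p:=\frac{4(p-1)}{p^2},\qquad
\kappa_p:=\|Z\|_p\|Z\|_{p'}=\frac2{\sqrt\pi}\,\Gamma\Big(\frac{p+1}2\Big)^{1/p}\Gamma\Big(\frac{p'+1}2\Big)^{1/p'}.
$$

\begin{theorem}\label{profile}
We have $N_p=N_{p'}$, $N_2(\rho)=\rho$, and $N_1=N_\infty=1$. For $1<p<\infty$, $p\ne2$, the following holds.
\begin{enumerate}[(a)]
\item The quotient $N_p(\rho)/\rho$ is strictly decreasing on $(0,1]$. It equals $1$ at $\rho=1$ and tends to $\kappa_p$ as $\rho\to0$.
\item $N_p(\rho)\le\rho^{\theta_p}$, and $N_p(\rho)=1-\theta_p(1-\rho)+o(1-\rho)$ as $\rho\to1$.
\end{enumerate}
\end{theorem}

Together, the two theorems give for $1<p<\infty$
\begin{equation}\label{bounds}
h(t)\ \le\ \big\|e^{-Lt}\big\|_{\cB(\cH^p_0)}\ \le\ \min\big\{h(t)^{\theta_p},\ \kappa_p\,h(t)\big\}.
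\end{equation}
There is no equation \eqref{NFP} for which $\theta_p$ or $\kappa_p$ can be improved. We do not know an elementary formula for $N_p$ unless $p\in\{1,2,\infty\}$. Remark \ref{rem:minmax} gives a min-max formula.

\subsection{Known $L^p$-estimates}\label{sec:known}
The closest earlier results concern the symmetric case $C=I$, where $h(t)=e^{-t}$. For symmetric Markov semigroups with spectral gap $1$, \cite{HMO} proves $L^p$-decay with constant $1$ and rate $2(p-1)/(p^2-2p+2)$. A refinement there gives the rate $2/3$ for $p=4$. The same paper uses the test function $x\pw{2/p}$ to limit the possible rate for the Ornstein-Uhlenbeck semigroup. By \eqref{bounds}, the optimal rate for this semigroup is $\theta_p$, and $\theta_4=3/4$.

For decay with the full rate $1$, hypercontractivity \cite{Nel} gives the constant $\sqrt{p-1}$ when $p\ge2$. The estimate of \cite{EI} on the discrete cube, transferred by the central limit theorem, improves it to $\pi/(2\arcsin\sqrt{\theta_p})$. For $p=4$ these values are $1.732\ldots$ and $1.5$, while the optimal constant is $\kappa_4=1.145\ldots$ The number $\kappa_p$ is classical as the $L^p$-norm of the projection onto linear functions, which explains the limit $t\to\infty$. The point of \eqref{bounds} is that it bounds the quotient at all times.

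\section{Applications of Theorem \ref{main}}\label{sec:appl}

\subsection{Long time behavior}
Let $\mu>0$ be the smallest real part of an eigenvalue of $C$. We call $C$ \emph{non-defective} if all eigenvalues with real part $\mu$ are semisimple. In that case
$$c_1:=\sup_{t\ge0}e^{\mu t}h(t)\qquad\text{and}\qquad c_\infty:=\limsup_{t\to\infty}e^{\mu t}h(t)$$
are finite, and $c_1$ is the best decay constant of the drift ODE.

\begin{corollary}\label{long}
Let $1<p<\infty$ and let $C$ be non-defective. The smallest $c$ such that
$$\|f(t)-f_\infty\|_{\cH^p}\le c\,e^{-\mu t}\|f_0-f_\infty\|_{\cH^p},\qquad t\ge0,$$
holds for all probability densities $f_0\in\cH^p$ is
$$c_{\min}(p)=\sup_{t\ge0}e^{\mu t}N_p(h(t))\in[\kappa_pc_\infty,\kappa_pc_1].$$
For $p\ne2$ we have $c_{\min}(p)=\kappa_pc_1$ if and only if $c_\infty=c_1$. This is always the case for $d=2$.
\end{corollary}

\begin{proof}
Bounded functions $u$ of mean zero are dense in the mean zero subspace of $L^p(\gamma_d)$, and $(1+\varepsilon u)f_\infty$ is a probability density for small $\varepsilon$. Hence the formula for $c_{\min}(p)$ follows from Theorem \ref{main}, and its bounds from Theorem \ref{profile}(a).

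Let $p\ne2$ and $c_\infty<c_1$. Choose $t_0$ with $\sup_{t\ge t_0}e^{\mu t}h(t)<c_1$. On $[0,t_0]$ we have $N_p(h(t))/h(t)\le N_p(h(t_0))/h(t_0)<\kappa_p$. Therefore $c_{\min}(p)<\kappa_pc_1$.

Let $d=2$. If both eigenvalues have real part $\mu$, then $e^{\mu t}h(t)$ is periodic. Otherwise they are real, $\mu<\lambda_2$, and $e^{\mu t}e^{-Ct}=(1-\varepsilon)P+\varepsilon I$. Here $\varepsilon=e^{-(\lambda_2-\mu)t}$ and $P$ is the spectral projection for $\mu$. Since $\|P\|\ge1$, we get $c_1=c_\infty=\|P\|$.
\end{proof}

\begin{example}
For the kinetic FP-equation $\partial_tg+v\partial_xg=\partial_v(\partial_vg+(ax+v)g)$ the constant $c_1$ is known \cite{GM,ASS}. Corollary \ref{long} gives
$$
c_{\min}(p)=\frac{\kappa_p}{\sqrt{1-4a}}\quad\big(0<a<\tfrac14\big),\qquad
c_{\min}(p)=\kappa_p\,\frac{2\sqrt a+1}{\sqrt{4a-1}}\quad\big(a>\tfrac14\big).
$$
\end{example}

For defective $C$, \eqref{bounds} transfers any decay estimate for $h$ to $\cH_0^p$ with the factor $\kappa_p$, and this factor is asymptotically exact.

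\subsection{Short time behavior}
Let $m$ be the hypocoercivity index of $C$, i.e.\ the least integer with $\sum_{j=0}^mC^jC_S(C^T)^j>0$. By \cite{AAC}, $h(t)=1-ct^{2m+1}+O(t^{2m+2})$ with some $c>0$. Theorem \ref{profile}(b) now yields:

\begin{corollary}
For $1<p<\infty$, with the same $c$ and $m$,
$$\big\|e^{-Lt}\big\|_{\cB(\cH_0^p)}=1-\frac{4(p-1)}{p^2}\,c\,t^{2m+1}+o(t^{2m+1}),\qquad t\to0+.$$
\end{corollary}

\section{Reduction to one space dimension}\label{sec:red}

For $u\in L^1(\gamma_d)$, let $u^*$ be the non-decreasing function on $\R$ whose distribution under $\gamma$ is that of $u$. For a Borel set $E\subset\R^d$, let $E^*$ be the half-line $(a,\infty)$ with $\gamma(E^*)=\gamma_d(E)$. Borell's inequality \cite{Bor} states that, for $0<\rho<1$,
\begin{equation}\label{borell}
\int_ET_{\rho I}\mathbf 1_F\,d\gamma_d\le\int_{E^*}T_\rho\mathbf 1_{F^*}\,d\gamma .
\end{equation}
We combine it with a factorization of $T_A$ that is standard in the theory of hypercontractivity \cite{Nel,CMG}.

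\begin{prop}\label{reduction}
Let $\rho:=\|A\|\in(0,1]$.
\begin{enumerate}[(a)]
\item For $u\in L^1(\gamma_d)$ and convex $\psi:\R\to[0,\infty)$,
$$\int\psi(T_Au)\,d\gamma_d\le\int\psi(T_\rho u^*)\,d\gamma .$$
\item Let $\xi$ be a unit vector with $|A^T\xi|=\rho$, and let $u(x)=w(\xi\cdot x)$. Then $u$ and $T_Au$ have the same distributions as $w$ and $T_\rho w$, respectively.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Since $T_A=T_{A/\rho}T_{\rho I}$, Jensen's inequality reduces the claim to $A=\rho I$. The case $\rho=1$ is then trivial. For $\rho<1$ we integrate \eqref{borell} over the sets $F=\{u>k\}$, $k\in\R$, and obtain $\int_ET_{\rho I}u\,d\gamma_d\le\int_{E^*}T_\rho u^*d\gamma$. With $E=\{T_{\rho I}u>k\}$ this gives
$$\int(T_{\rho I}u-k)_+\,d\gamma_d\le\int_{E^*}(T_\rho u^*-k)\,d\gamma\le\int(T_\rho u^*-k)_+\,d\gamma$$
for all $k$. Since $T_{\rho I}u$ and $T_\rho u^*$ also have the same mean, the inequality extends to all convex $\psi$.

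(b) By the definition of $T_A$ we have $T_Au(x)=T_\rho w(\xi'\cdot x)$ with the unit vector $\xi':=A^T\xi/\rho$.
\end{proof}

\section{Odd functions decay the slowest}\label{sec:odd}

In this section we fix $0<\rho<1$ and write $T:=T_\rho$, $s:=1-\rho^2$. The proof works for two exponents $1<r\le p<\infty$. Let $N$ be the norm of $T$ from the odd functions in $L^p(\gamma)$ to $L^r(\gamma)$.

\begin{theorem}\label{symmetry}
If $u\in L^p(\gamma)$ and $\int u\,d\gamma=0$, then $\|Tu\|_r\le N\|u\|_p$.
\end{theorem}

We shall use two standard facts. First, $Tu$ is smooth, and $(Tu)'>0$ if $u$ is non-decreasing and non-constant. Second, $T$ is compact on $L^p(\gamma)$. Indeed, weak convergence of $u_n$ implies pointwise convergence of $Tu_n$, and $Tu_n$ is bounded in some $L^{p+\varepsilon}(\gamma)$ by hypercontractivity.

\subsection{An extremal problem}
The analogue of Theorem \ref{symmetry} under the constraint $Tu(0)=0$ is easy. The device of subtracting a kernel of rank one comes from the theory of $n$-widths of totally positive operators, see \cite{Pin}.

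\begin{lemma}\label{pinned}
If $u\in L^p(\gamma)$ and $Tu(0)=0$, then $\|Tu\|_r\le N\|u\|_p$.
\end{lemma}

\begin{proof}
On such $u$, the operator $T$ acts with the kernel
\begin{align*}
\widehat M(x,y)&:=M_\rho(x,y)-e^{-\rho^2x^2/2s}M_\rho(0,y)\\
&\phantom{:}=s^{-1/2}e^{-\rho^2(x^2+y^2)/2s}\big(e^{\rho xy/s}-1\big).
\end{align*}
It is invariant under $(x,y)\mapsto(-x,-y)$, and $|\widehat M(x,y)|+|\widehat M(x,-y)|=M_\rho^-(x,y)$ for $x,y>0$. Given $v\in L^{r'}(\gamma)$, define even functions $\bar u,\bar v\ge0$ by
$$2\bar u(y)^p=|u(y)|^p+|u(-y)|^p,\qquad 2\bar v(x)^{r'}=|v(x)|^{r'}+|v(-x)|^{r'}.$$
Since $1/p+1/r'\le1$, H\"older's inequality on two points gives
$$|v(x)u(y)|+|v(-x)u(-y)|\le2\bar v(x)\bar u(y).$$
Hence
\begin{align*}
|\langle Tu,v\rangle|&\le\iint|\widehat M(x,y)|\,\bar v(x)\bar u(y)\,d\gamma(x)d\gamma(y)\\
&=\langle T(\bar u\sgn),\bar v\sgn\rangle\le N\|u\|_p\|v\|_{r'}.\qedhere
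\end{align*}
\end{proof}

Next we turn a counterexample to Theorem \ref{symmetry} into a solution of an Euler-Lagrange equation whose multiplier has a known sign. The truncation at the level $R$ will make a certain integral finite in \S\ref{sec:contra}.

\begin{lemma}\label{EL}
Assume that Theorem \ref{symmetry} fails. Then there are $R,\lambda>0$, $\nu\ge0$ and a continuous increasing function $u\in L^p(\gamma)$ such that $U:=Tu$ and $v:=\min(U,R)\pw{r-1}$ satisfy
\begin{equation}\label{ELeq}
T(v+\nu)=\lambda\,u\pw{p-1},\qquad U(0)<0\le\int U\,d\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Let $u_0$ have mean zero, $\|u_0\|_p=1$, and $\|Tu_0\|_r>N$. By Proposition \ref{reduction}(a) we may take $u_0$ non-decreasing. Replacing it by $-u_0(-x)$ if necessary, we may assume that it lies in
$$\mathcal S:=\Big\{u\text{ non-decreasing}:\ \|u\|_p\le1,\ \ Tu(0)\le0\le\int u\,d\gamma\Big\}.$$
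This set is convex, closed and bounded in $L^p(\gamma)$, hence weakly compact. The function
$$\Psi(z):=r\int_0^z\min(\zeta,R)\pw{r-1}d\zeta$$
is convex and non-negative, and it increases to $|z|^r$ as $R\to\infty$. Fix $R$ with $\int\Psi(Tu_0)\,d\gamma>N^r$. Since $T$ is compact, $\int\Psi(Tu)\,d\gamma$ attains its maximum on $\mathcal S$ at some $u$. Then $\|U\|_r>N$, and Lemma \ref{pinned} forces $U(0)<0$. Also $\int U\,d\gamma=\int u\,d\gamma\ge0$. So $u$ and $v$ are non-constant, and $V:=Tv$ is strictly increasing. Moreover $V\in L^{r'}(\gamma)\subset L^{p'}(\gamma)$.

Let $\nu\ge0$ be minimal with $\int(V+\nu)\pw{p'-1}d\gamma\ge0$, and put
$$\lambda:=\|V+\nu\|_{p'},\qquad u_1:=\big((V+\nu)/\lambda\big)\pw{p'-1}.$$
Then $u_1$ is increasing, $\|u_1\|_p=1$, $\int u_1d\gamma\ge0$, and $\nu\int u_1d\gamma=0$. Because $U(0)<0$ is strict, $u+\varepsilon(u_1-u)\in\mathcal S$ for small $\varepsilon>0$. The maximality of $u$ and the convexity of $\Psi$ give $\langle V,u_1-u\rangle\le0$. Therefore
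$$\lambda=\langle V+\nu,u_1\rangle=\langle V,u_1\rangle\le\langle V,u\rangle\le\langle V+\nu,u\rangle\le\lambda .$$
Equality in H\"older's inequality yields $u=u_1$, which proves \eqref{ELeq}.
\end{proof}

\subsection{Counting sign changes}
We shall show that \eqref{ELeq} has no solution. For this we need a measure of asymmetry that is compatible both with $T$ and with signed powers. The construction is in the spirit of Sturm's zero counting and of the method of moving planes.

For a continuous function $W$ on $\R$, let $n(W)$ be the supremum of all $k$ for which there are points $y_0<\dots<y_{2k}$ with $(-1)^jW(y_j)>0$. We put $n(W):=0$ if $W\le0$. Thus $n(W)$ counts the negative valleys that are enclosed by positive values.

The kernel $M_\rho$ is totally positive, hence variation diminishing \cite[Ch.~5, \S3]{Kar}. This means: if $W\in L^1(\gamma)$ has $m<\infty$ sign changes, then $TW$ has at most $m$, and in case of equality the signs occur in the same order. If $n(W)=k-1$, then $W$ has at most $2k$ sign changes, and exactly $2k$ only if its first sign is negative. This excludes $n(TW)\ge k$, so
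\begin{equation}\label{VD}
n(TW)\le n(W).
\end{equation}

\begin{definition}
For a continuous function $u$ and $c,\sigma,\ell\in\R$ we set
\begin{align*}
W_\ell[u;c,\sigma](y)&:=e^{\ell-\sigma y}u(c+y)+e^{\sigma y-\ell}u(c-y),\\
J(u;c,\sigma)&:=\int_\R n\big(W_\ell[u;c,\sigma]\big)\,d\ell\in[0,\infty].
\end{align*}
\end{definition}
The integrand is lower semicontinuous in $\ell$, hence measurable.

\begin{lemma}\label{Jrules}
Let $u$ be continuous.
\begin{enumerate}[(a)]
\item For $a,\lambda>0$ we have $J(\lambda u\pw a;c,a\sigma)=a\,J(u;c,\sigma)$.
\item If $u\in L^q(\gamma)$ for some $q>1$, and $c=\rho c'+s\sigma$, then
$$J(Tu;c',\rho\sigma)\le J(u;c,\sigma).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The numbers $z_1\pw a+z_2\pw a$ and $z_1+z_2$ have the same sign. Hence so do $W_{a\ell}[\lambda u\pw a;c,a\sigma]$ and $W_\ell[u;c,\sigma]$. Now integrate in $\ell$.

(b) We have $Tu(c'+y)=\E\,u(c+\rho y+\sqrt sZ-s\sigma)$. Shifting the Gaussian variable gives
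$$e^{-\rho\sigma y}\,Tu(c'+y)=e^{-s\sigma^2/2}\,T\big[e^{-\sigma\,\cdot}\,u(c+\cdot)\big](y).$$
Since $T$ commutes with $y\mapsto-y$, it follows that
$$W_\ell[Tu;c',\rho\sigma]=e^{-s\sigma^2/2}\,TW_\ell[u;c,\sigma],$$
and \eqref{VD} applies.
\end{proof}

For monotone functions, $J$ is the negative variation of an explicit function. The proof is elementary and is given in the Appendix.

\begin{lemma}\label{indicatrix}
Let $u$ be continuous, non-decreasing, and locally Lipschitz on $\R\setminus\{c\}$. On the interval $I:=\{y>0:u(c-y)<0\}$ consider
$$S(y):=\sigma y+\frac12\log\frac{-u(c-y)}{u(c+y)}.$$
Assume either that $u(c)>0$, or that $c$ is the only zero of $u$ and $S(0+)=0$. Then
$$J(u;c,\sigma)=2\int_I(S')_-\,dy .$$
\end{lemma}

\subsection{Proof of Theorem \ref{symmetry}}\label{sec:contra}
Suppose that the theorem fails, and take $u,U,v,\nu$ from Lemma \ref{EL}. By \eqref{ELeq} and $U'>0$, the function $U$ has exactly one zero $b$, and $b>0$. We shall prove $\int U\,d\gamma<0$, which contradicts \eqref{ELeq}.

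\smallskip
\emph{Step 1: A chain of inequalities for $J$.} Define $\sigma,\tau>0$ and $c$ by
$$(p-1)\sigma=\rho\tau,\qquad\tau+\rho\sigma=b,\qquad c:=\sigma+\rho\tau .$$
Then $c=\rho b+s\sigma$ and $b=\rho c+s\tau$. Lemma \ref{Jrules}, $r\le p$, and \eqref{ELeq} give
\begin{equation}\label{chain}
\begin{split}
J\big(U\pw{r-1};b,(r-1)\rho\sigma\big)&=(r-1)\,J(U;b,\rho\sigma)\le(p-1)\,J(u;c,\sigma)\\
&=J\big(T(v+\nu);c,\rho\tau\big)\le J(v+\nu;b,\tau).
\end{split}
\end{equation}

Put $w_\pm(y):=|U(b\pm y)|^{r-1}$ for $y>0$. Both functions are positive and increasing. Since $U'(b)>0$, the quotient $w_-/w_+$ extends smoothly to $y=0$ with the value $1$. So Lemma \ref{indicatrix} applies to both ends of \eqref{chain}, with the functions
\begin{align*}
S&=(r-1)\rho\sigma y+\frac12\log\frac{w_-}{w_+}&&\text{on }(0,\infty),\\
\widetilde S&=\tau y+\frac12\log\frac{w_--\nu}{\min(w_+,R^{r-1})+\nu}&&\text{on }I=\{w_->\nu\}.
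\end{align*}
We obtain
\begin{equation}\label{variation}
\int_0^\infty(S')_-\,dy\le\int_I(\widetilde S')_-\,dy .
\end{equation}

\emph{Step 2: $S$ is non-decreasing.} Subtracting $\nu\ge0$ does not decrease the logarithmic derivative of $w_-$. Truncating and adding $\nu$ does not increase that of $w_+$. Moreover $\tau-(r-1)\rho\sigma\ge\tau-\rho^2\tau=s\tau$. Hence
\begin{equation}\label{gain}
\widetilde S'\ge S'+s\tau\qquad\text{a.e.\ on }I .
\end{equation}
The right side of \eqref{variation} is finite. On $I\cap(0,1]$ this follows from \eqref{gain}, because $S'$ is bounded there. On $I\cap(1,\infty)$ we have
$$(\widetilde S')_-\le\frac12\,\frac d{dy}\log\big(\min(w_+,R^{r-1})+\nu\big),$$
and this is the derivative of a bounded monotone function. If $S'$ were negative somewhere, \eqref{gain} would make the right side of \eqref{variation} strictly smaller than the left side. Thus $S'\ge0$ on $(0,\infty)$.

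\smallskip
\emph{Step 3: The mean of $U$.} Since $S(0+)=0$, we have $S\ge0$, that is,
$$U(b+y)\le e^{2\rho\sigma y}\,|U(b-y)|,\qquad y>0 .$$
As $\rho\sigma<b$, we conclude that
$$
\int U\,d\gamma=e^{-b^2/2}\int_0^\infty\Big(U(b+y)\,e^{-by}-|U(b-y)|\,e^{by}\Big)\,d\gamma(y)<0 .
$$
This contradiction proves Theorem \ref{symmetry}. \qed

\section{Decay of odd functions and proof of the main theorems}\label{sec:proof}

We now study $N_p$. Since $M_\rho^-$ is symmetric, $N_p=N_{p'}$, so it suffices to consider $p\ge2$. Again $T:=T_\rho$ with $0<\rho<1$. Monotonicity of quotients always refers to $(0,\infty)$. The following lemma is proved in the Appendix.

\begin{lemma}\label{star}
Let $u\in L^1(\gamma)$ be odd and non-negative on $(0,\infty)$. If $0<a\le1$ and $u/x^a$ is non-decreasing, then so is $Tu/x^a$. If $a\ge1$ and $u/x^a$ is non-increasing, then so is $Tu/x^a$.
\end{lemma}

We use it to find the shape of an extremal function. The nonlinear map in the next proof is that of Boyd's power method \cite{Boyd}.

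\begin{lemma}\label{extremal}
Let $2\le p<\infty$. There is an odd function $u$, positive on $(0,\infty)$ and with $\|u\|_p=1$, such that $U:=Tu$ and $v:=U\pw{p-1}$ satisfy
$$\|U\|_p=N_p(\rho),\qquad Tv=N_p(\rho)^p\,u\pw{p-1}.$$
Moreover, $U/x$ is non-increasing and $v/x$ is non-decreasing.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of odd $u\in L^p(\gamma)$ such that $u\ge0$ on $(0,\infty)$, $u/x$ is non-increasing, and $u/x^{p'-1}$ is non-decreasing. It is a closed convex cone and contains $x$. By compactness, $\|Tu\|_p$ attains its maximum over $\{u\in\mathcal C:\|u\|_p\le1\}$ at some $u$ with $\|u\|_p=1$.

By Lemma \ref{star}, $U\in\mathcal C$. So $v/x^{p-1}$ is non-increasing and $v/x$ is non-decreasing. By Lemma \ref{star} again, $Tv$ has these two properties as well. Hence $u_1:=(Tv/\|Tv\|_{p'})\pw{p'-1}$ belongs to $\mathcal C$ and has norm $1$. The maximality of $u$ gives
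$$\|Tv\|_{p'}=\langle Tu_1,v\rangle\le\|U\|_p\|v\|_{p'}=\langle U,v\rangle=\langle u,Tv\rangle .$$
Therefore $u=u_1$, and $Tv=\lambda u\pw{p-1}$ with $\lambda=\|U\|_p^p$. In particular $u>0$ on $(0,\infty)$.

It remains to apply Schur's test. For any odd $w$ and $x>0$, H\"older's inequality yields
\begin{equation}\label{schur}
|Tw(x)|^p\le v(x)\int_0^\infty M_\rho^-(x,y)\,|w(y)|^p\,u(y)^{1-p}\,d\gamma(y).
\end{equation}
Integration in $x$ gives $\|Tw\|_p^p\le\lambda\|w\|_p^p$. Hence $\lambda=N_p(\rho)^p$.
\end{proof}

\begin{remark}\label{rem:minmax}
Inequality \eqref{schur} holds for every odd $u\in L^p(\gamma)$ that is positive on $(0,\infty)$. So for $2\le p<\infty$,
$$N_p(\rho)^p=\min_u\ \operatorname*{ess\,sup}_{x>0}\ \frac{T\big((Tu)\pw{p-1}\big)(x)}{u(x)^{p-1}},$$
where the minimum is taken over these functions.
\end{remark}

\begin{proof}[Proof of Theorem \ref{profile}]
The Hermite expansion gives $N_2(\rho)=\rho$. The function $\sgn x$ shows $N_\infty=1$, and $N_1=1$ follows by duality. Now let $2<p<\infty$.

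(a) Take $u,U,v$ from Lemma \ref{extremal}, and put $\phi:=U/x$, $\chi:=v/x$. Since $|U|\le U'(0)|x|$, both $U$ and $v$ lie in $L^2(\gamma)$. The function $\chi$ is not constant, because it is positive and $\chi(0+)=0$. Neither is $\phi$: otherwise $u$ would be linear, and then $Tv=N_p(\rho)^pu\pw{p-1}$ would contradict $(Tv)'(0)>0$.

For $0<\eta<1$, consider the symmetric measure
$$d\pi:=xy\,M_\eta^-(x,y)\,d\gamma(x)d\gamma(y)\qquad\text{on }(0,\infty)^2.$$
Since $T_\eta x=\eta x$, its marginals are $\eta x^2d\gamma$. The functions $\phi$ and $\chi$ are monotone in opposite directions, so
\begin{equation}\label{cheb}
\eta\langle U,v\rangle-\langle T_\eta U,v\rangle=\iint\big(\phi(x)-\phi(y)\big)\big(\chi(x)-\chi(y)\big)\,d\pi<0 .
\end{equation}
Here $\langle U,v\rangle=N_p(\rho)\|v\|_{p'}$ and $\langle T_\eta U,v\rangle=\langle T_{\eta\rho}u,v\rangle\le N_p(\eta\rho)\|v\|_{p'}$. Thus $N_p(\eta\rho)>\eta N_p(\rho)$. Together with $N_p(\rho)\ge\rho$ and $N_p(1)=1$, this proves the strict monotonicity on $(0,1]$.

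For odd $w_1,w_2\in L^2(\gamma)$, the Hermite expansion shows that
\begin{equation}\label{firstmode}
\eta^{-1}\langle T_\eta w_1,w_2\rangle\to\langle w_1,x\rangle\langle w_2,x\rangle\qquad\text{as }\eta\to0 .
\end{equation}
We divide \eqref{cheb} by $\eta$, let $\eta\to0$, and use H\"older's inequality twice:
$$N_p(\rho)\|v\|_{p'}\le\langle U,x\rangle\langle v,x\rangle=\rho\,\langle u,x\rangle\langle v,x\rangle\le\rho\,\kappa_p\|v\|_{p'} .$$
So $N_p(\rho)\le\kappa_p\rho$. Conversely, $w_1=x\pw{p'-1}$ and $w_2=x\pw{p-1}$ satisfy
$$\langle w_1,x\rangle\langle w_2,x\rangle=\kappa_p\|w_1\|_p\|w_2\|_{p'}.$$
By \eqref{firstmode}, $\liminf_{\eta\to0}N_p(\eta)/\eta\ge\kappa_p$.

(b) Let $u$ be an odd polynomial, $u_t:=T_{e^{-t}}u$, and $w_t:=u_t\pw{p/2}$. From $\partial_tu_t=u_t''-xu_t'$ we get
\begin{equation}\label{diss}
\frac d{dt}\|u_t\|_p^p=-p(p-1)\int|u_t|^{p-2}(u_t')^2d\gamma=-p\,\theta_p\|w_t'\|_2^2 .
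\end{equation}
The function $w_t$ is odd and hence has mean zero. The Gaussian Poincar\'e inequality gives $\|w_t'\|_2^2\ge\|w_t\|_2^2=\|u_t\|_p^p$. By Gronwall's lemma and density, $N_p(e^{-t})\le e^{-\theta_pt}$.

For the lower bound we take, as in \cite{HMO}, a regularization of $x\pw{2/p}$. Let $u=x\pw{2/p}\zeta(|x|)$ with $\zeta\in C_c^\infty(0,\infty)$, $0\le\zeta\le1$, $\zeta=1$ on $[\varepsilon,1/\varepsilon]$, and $|x\zeta'|$ bounded uniformly in $\varepsilon$. Then \eqref{diss} holds at $t=0$ with $w_0=x\,\zeta(|x|)^{p/2}$. Hence
$$\limsup_{t\to0}\frac{1-N_p(e^{-t})}t\le\theta_p\,\frac{\|w_0'\|_2^2}{\|w_0\|_2^2}.$$
By dominated convergence, the last quotient tends to $1$ as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A=e^{-C^Tt}$ and $\rho=\|A\|=h(t)$. By \eqref{mehler}, the left side of \eqref{maineq} is the norm of $T_A$ on the mean zero functions in $L^p(\gamma_d)$. Proposition \ref{reduction}(b), applied to odd $w$, shows that it is at least $N_p(\rho)$.

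If $p\in\{1,\infty\}$ or $\rho=1$, then $N_p(\rho)=1$, and the reverse inequality holds because $T_A$ is a contraction. In all other cases, let $u$ have mean zero. Then so does $u^*$. Proposition \ref{reduction}(a) and Theorem \ref{symmetry} with $r=p$ give
$$\|T_Au\|_{L^p(\gamma_d)}\le\|T_\rho u^*\|_p\le N_p(\rho)\|u^*\|_p=N_p(\rho)\|u\|_{L^p(\gamma_d)}.\qedhere$$
\end{proof}

\begin{remark}
Let $1<r\le p<\infty$. The same proof shows that the norm of $e^{-Lt}$ from $\cH_0^p$ to $\cH^r$ equals the $L^p\to L^r$ norm of $T_{h(t)}$ on odd functions. This cannot be extended to any pair $r>p$. Indeed, take $\rho^2=(p-1)/(r-1)$. Then $\|T_\rho\|_{L^p\to L^r}=1$ by \cite{Nel}, and the mean zero functions $e^{kx}-e^{k^2/2}$ approach this value as $k\to\infty$. For odd $u$, however, $|T_\rho u|\le T_\rho(|u|\mathbf 1_{x>0})$ on $(0,\infty)$. Hence $\|T_\rho u\|_r\le2^{1/r-1/p}\|u\|_p$.
\end{remark}

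\section{Time-dependent coefficients and convex potentials}\label{sec:ext}

\subsection{Time-dependent coefficients}
Let $C=C(t)$ in \eqref{NFP} be piecewise continuous with $C_S(t)\ge0$. Let $Y(t_2,t_1)$ be the propagator of $\dot x=-C(t)x$. Then \eqref{mehler} holds between the times $t_1\le t_2$ with $A=Y(t_2,t_1)^T$. The proof of Theorem \ref{main} used only $0<\|A\|\le1$. So the FP-propagator has the norm $N_p(\|Y(t_2,t_1)\|)$ on $\cH_0^p$, for all $1\le p\le\infty$. The case $p=2$ is due to \cite{ASi}.

\subsection{Convex potentials}
Finally we show that the linear equation is the worst case among symmetric FP-equations with a uniformly convex potential. Let $V$ be smooth and let $f_\infty:=e^{-V}$ be a probability density on $\R^d$. We now put $\|f\|_{\cH^p}:=\|f/f_\infty\|_{L^p(f_\infty dx)}$.

\begin{theorem}\label{convex}
Let $\nabla^2V\ge\lambda I$ with $\lambda>0$, and let $1<p<\infty$. Every solution of $\partial_tf=\mathrm{div}(\nabla f+f\nabla V)$ with $f_0\in\cH^p$ of mass one satisfies
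$$\|f(t)-f_\infty\|_{\cH^p}\le N_p(e^{-\lambda t})\,\|f_0-f_\infty\|_{\cH^p},\qquad t\ge0 .$$
The factor $N_p(e^{-\lambda t})\le\min\{e^{-\theta_p\lambda t},\kappa_pe^{-\lambda t}\}$ is optimal in this class for each $t$.
\end{theorem}

\begin{proof}
By scaling we may take $\lambda=1$. Then $f(t)/f_\infty=P_t(f_0/f_\infty)$, where $P_t$ is generated by $\Delta-\nabla V\cdot\nabla$. Let $t>0$ and $\rho=e^{-t}$, and form rearrangements with respect to $m:=f_\infty dx$. It suffices to prove \eqref{borell} with $P_t$ and $m$ in place of $T_{\rho I}$ and $\gamma_d$. Indeed, the proof of Proposition \ref{reduction}(a) and Theorem \ref{symmetry} then give the estimate, and Theorem \ref{main} with $C=I$ gives its optimality.

This extension of Borell's inequality is known \cite{Led}, and we include a short derivation. Let $\Phi$ be the normal distribution function. We use two results of Bakry and Ledoux (\cite{BL}, \cite[\S\S8.5--8.6]{BGL}):
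\begin{itemize}
\item The $\delta$-neighborhood of a Borel set $E$ has $m$-measure at least $\Phi(\Phi^{-1}(m(E))+\delta)$.
\item For $0<m(F)<1$, the function $w:=\Phi^{-1}(P_t\mathbf 1_F)$ is Lipschitz with constant $\Lambda:=\rho/\sqrt{1-\rho^2}$.
\end{itemize}
Applied to the sublevel sets of $w$, the first result shows that $w^*$ is also $\Lambda$-Lipschitz. On the other hand, $T_\rho\mathbf 1_{F^*}=\Phi(\Lambda x+k)$ for some $k$. So $\Phi(w^*)-T_\rho\mathbf 1_{F^*}$ can change sign only from $+$ to $-$, and it has mean zero. Its integral over any half-line $(a,\infty)$ is therefore non-positive. We conclude that
$$\int_EP_t\mathbf 1_F\,dm\le\int_{E^*}\Phi(w^*)\,d\gamma\le\int_{E^*}T_\rho\mathbf 1_{F^*}\,d\gamma .\qedhere$$
\end{proof}

\appendix
\section{Deferred proofs}

\begin{proof}[Proof of Lemma \ref{indicatrix}]
Write $W_\ell:=W_\ell[u;c,\sigma]$. For $y\in I$, $W_\ell(y)$ has the sign of $\ell-S(y)$. For $y>0$ outside $I$ it is positive. Furthermore, $W_\ell(-y)=W_{-\ell}(y)$ and $W_\ell(0)\ge0$. For $\ell\ne0$, both alternatives of the hypothesis imply that $W_\ell>0$ on a one-sided neighborhood of $0$.

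Let $D(\ell)$ be the number of downcrossings of the level $\ell$ by $S$. This is the supremum of all $k$ for which there are $y_1<\dots<y_{2k}$ in $I$ with $S(y_{2j-1})>\ell>S(y_{2j})$ for all $j$.

Consider an alternating sequence in the definition of $n(W_\ell)$. Each negative point to the right of $0$ forms, together with its successor, a downcrossing of $\ell$. Each negative point to the left of $0$ forms, together with its predecessor and after reflection, a downcrossing of $-\ell$. Conversely, any two such families of downcrossings can be joined into an alternating sequence through a point near $0$ at which $W_\ell>0$. Hence
$$n(W_\ell)=D(\ell)+D(-\ell),\qquad\ell\ne0 .$$

The function $S$ is locally Lipschitz on $I$. So for almost every $\ell$, the derivative $S'$ exists and is non-zero at all solutions of $S(y)=\ell$. For such $\ell$, $D(\ell)$ is the number of solutions with $S'(y)<0$. The area formula gives $\int_\R D(\ell)\,d\ell=\int_I(S')_-\,dy$.
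\end{proof}

\begin{proof}[Proof of Lemma \ref{star}]
Let $e_a(x):=x\pw a$. We show that both non-negative factors in
$$\frac{Tu}{x^a}=\frac{Tu}{Te_a}\cdot\frac{Te_a}{x^a}$$
are monotone in the required direction.

The first factor is the mean of $u/e_a$ under the probability density on $(0,\infty)$ proportional to $y^ae^{-y^2/2s}\sinh(\rho xy/s)$. For $0<x_1<x_2$, the quotient $\sinh(\rho x_2y/s)/\sinh(\rho x_1y/s)$ is increasing in $y$. So these densities increase stochastically with $x$, and the first factor inherits the monotonicity of $u/e_a$.

For the second factor, let $B$ be a Brownian motion started at $1$, let $t_0$ be its hitting time of $0$, and put $t:=s/(\rho x)^2$. By scaling and the reflection principle,
$$\frac{Te_a(x)}{x^a}=\rho^a\,\E B_t\pw a=\rho^a\,\E B_{t\wedge t_0}^{\,a}.$$
The process $B_{t\wedge t_0}$ is a non-negative martingale. Hence this expression is non-increasing in $t$ for $a\le1$ and non-decreasing in $t$ for $a\ge1$. Since $t$ decreases with $x$, the claim follows.
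\end{proof}

\end{document}
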